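\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\bs{\bar{\sigma}}

\begin{document}

\title{On the Fujiki relation for compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Fujiki relation is the equality case of an inequality valid on every even-dimensional compact K\"ahler manifold with a holomorphic $2$-form. Equality forces a hyperk\"ahler metric away from the canonical divisor. We deduce restrictions on the cohomology rings of simply connected K\"ahler manifolds which do not follow from formality and the Hodge--Riemann relations.
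\end{abstract}

\maketitle

\section{introduction}

An \emph{irreducible holomorphic symplectic (IHS) manifold} is a simply connected compact K\"ahler manifold $X$ whose holomorphic $2$-forms are the multiples of a symplectic form. If $\dim X=2n$, then $H^2(X,\RR)$ carries a quadratic form $q$ of signature $(3,b_2-3)$ satisfying the \emph{Fujiki relation}
\begin{equation}\label{fujiki}
\int \alpha^{2n}=c\,q(\alpha)^n
\end{equation}
for a constant $c$ (see \cite{B}, \cite{F}).

Much work has gone into recovering $X$ from these numerical data. O'Grady \cite{O} conjectured that an IHS fourfold with the same $q$ and $c$ as the Hilbert square of a $K3$ surface is a deformation of it, that is, of type $K3^{[2]}$. Kapustka \cite{K} studied this conjecture, and IHS fourfolds with $b_2=23$ in general, by means of EPW sextics. The conjecture was proved by Debarre, Huybrechts, Macr\`i and Voisin \cite{DHMV}. Fu, Wang and Zheng \cite{FWZ} then showed that $b_2=23$ is enough, and a classification of IHS manifolds with $b_2\geq 5$ is outlined by Engel and Marquand in \cite{EM}.

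All these results assume that the manifold is symplectic. Here we drop this assumption and ask what the relation (\ref{fujiki}) means for an arbitrary compact K\"ahler manifold. All manifolds are connected.

Let $Y$ be a compact K\"ahler manifold of dimension $2n\geq 4$, and let $\sigma$ be a holomorphic $2$-form on $Y$. For $\alpha\in H^{1,1}(Y,\RR)$ define real numbers $a_0,\dots,a_n$ by
\begin{equation}\label{ak}
\int_Y(\alpha+s\sigma+\bar s\bs)^{2n}=\sum_{k=0}^n\binom nk a_k|s|^{2k},\qquad s\in\CC .
\end{equation}
Thus $a_k$ is a positive constant times $\int\alpha^{2n-2k}(\sigma\bs)^k$. If $\sigma^n\neq0$, we write $K$ for the canonical divisor $\{\sigma^n=0\}$. The main result is the following.

\begin{thm}\label{main}
Suppose that $\sigma^n\neq 0$ and that $\alpha$ is nef. Then
\begin{equation}\label{ineq}
a_0^{\,n-k}a_n^{\,k}\leq a_k^{\,n}\qquad\text{for }0<k<n.
\end{equation}
If $\alpha$ is a K\"ahler class, the following are equivalent:
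\begin{enumerate}
\item equality holds in \textup{(\ref{ineq})} for one $k$;
\item equality holds in \textup{(\ref{ineq})} for all $k$;
\item $\alpha$ contains a hyperk\"ahler metric on $Y\setminus K$ adapted to $\sigma$ \textup{(}Definition \ref{adapted}\textup{)}.
\end{enumerate}
\end{thm}

Normalize $\sigma$ by $\int(\sigma\bs)^n=1$ and put $q_\sigma(\alpha)=\frac n2\int\alpha^2(\sigma\bs)^{n-1}$, as in \cite{B}. The case $k=n-1$ then reads
\[
\int_Y\alpha^{2n}\leq\binom{2n}{n}q_\sigma(\alpha)^n .
\]
For IHS manifolds equality holds by (\ref{fujiki}). So they have the largest possible volume for a given value of $q_\sigma$. For fourfolds, with no normalization, the inequality is
\begin{equation}\label{six}
\int_Y\alpha^4\cdot\int_Y\sigma^2\bs^2\leq 6\Big(\int_Y\alpha^2\sigma\bs\Big)^2 .
\end{equation}

The equality case gives a converse to Fujiki's theorem. No assumption is made on Chern classes or on the Kodaira dimension.

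\begin{cor}\label{converse}
Let $Y$ be a compact K\"ahler manifold of dimension $2n\geq4$ which satisfies \textup{(\ref{fujiki})} for some quadratic form $q$ on $H^2(Y,\RR)$. Let $\sigma\neq0$ be a holomorphic $2$-form. Then $\sigma^n\neq0$, and every K\"ahler class of $Y$ contains a hyperk\"ahler metric on $Y\setminus K$ adapted to $\sigma$.

Such a form $\sigma$ exists whenever $Y$ has the real cohomology ring of an IHS manifold with $b_2\neq4$.
\end{cor}

The same method bounds products of holomorphic forms of any degrees. Let $Y$ have any dimension $N$, and fix a K\"ahler class $\alpha$. The Hodge norm of a holomorphic $p$-form $\varphi$ is given by
\begin{equation}\label{norm}
\|\varphi\|^2=\frac{N!}{(N-p)!}\cdot\frac{\int_Y i^{p^2}\varphi\,\bar\varphi\,\alpha^{N-p}}{\int_Y\alpha^N}.
\end{equation}

\begin{thm}\label{forms}
Let $\varphi_1,\dots,\varphi_r$ be holomorphic forms on $Y$ of degrees $p_1,\dots,p_r$, with $p=\sum p_j\leq N$. Let $C$ be the norm of the multilinear wedge product $\prod_j\bigwedge^{p_j}\CC^N\to\bigwedge^p\CC^N$. Then
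\[
\|\varphi_1\wedge\dots\wedge\varphi_r\|^2\leq\binom Np C^2\,\|\varphi_1\|^2\cdots\|\varphi_r\|^2 .
\]
\end{thm}

For $p=N$ the constant is attained on complex tori.

These inequalities have topological consequences. A compact K\"ahler manifold is formal \cite{DGMS}, and its cohomology algebra carries a polarized Hodge structure. Voisin \cite{V} showed how restrictive the latter condition is. We show that the cup form $x\mapsto\int x^N$ on $H^2$ is subject to further restrictions.

\begin{thm}\label{topology}
For every $N\geq4$ there is a closed, simply connected, formal smooth manifold $M$ of real dimension $2N$ such that:
\begin{enumerate}
\item the algebra $H^*(M,\QQ)$ carries a Hodge structure polarized by a rational class;
\item no compact K\"ahler manifold of dimension $N$ has a cup form on $H^2$ which is equivalent over $\RR$ to a multiple of that of $M$.
\end{enumerate}
For $N=4$ we can choose $M$ with the Hodge diamond, the rational intersection form and the Pontryagin numbers of $K3^{[2]}$, and with cup form arbitrarily close to that of $K3^{[2]}$.
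\end{thm}

Schreieder \cite{S} found restrictions on the Hodge numbers of K\"ahler manifolds with $h^{1,1}=1$ which also go beyond Hodge theory. The obstruction in Theorem \ref{topology} is of another kind. It concerns the multiplication of classes of degree two, and it holds whatever the higher Betti numbers are.

The idea of the proofs is that Hodge norms can be computed with any metric in the given class. We use Yau's theorem to choose a metric in which the product of the forms has constant length, and then apply a pointwise inequality. This use of the Monge--Amp\`ere equation is well known for $(1,1)$-classes. It appears in Demailly's proof of the Khovanskii--Teissier inequalities \cite{D}, and in the reverse inequalities of Xiao \cite{X} and Popovici \cite{P}, which build on an idea of Chiose. Theorem \ref{forms} is an analogue of the reverse inequalities for holomorphic forms.

The motivation for this work is the following strengthening of the O'Grady conjecture.

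\begin{prob}\label{problem}
Is every compact K\"ahler fourfold with the integral cohomology ring of $K3^{[2]}$ an IHS fourfold?
\end{prob}

The analogous statement for surfaces is false, by Kodaira's homotopy $K3$ surfaces \cite{Ko}. We do not solve Problem \ref{problem}. Corollary \ref{converse} supplies the hyperk\"ahler metric on a Zariski open set, but we do not prove that $K=0$.

Section \ref{sec-prel} recalls the results that we use. The three theorems are proved in Sections \ref{sec-main}, \ref{sec-forms} and \ref{sec-top}. In Section \ref{sec-OG} we prove Corollary \ref{converse} and give an application to flops. The Appendix constructs the algebras needed for Theorem \ref{topology} in arbitrary dimension.

\section{Preliminaries}\label{sec-prel}

Let $\omega$ be a K\"ahler form in dimension $N$, and put $dV=\omega^N/N!$. At a given point write $\omega=i\sum dz_j\wedge d\bar z_j$, and declare the forms $dz_I$ to be orthonormal. For a $(p,0)$-form $\varphi$ we have
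\begin{equation}\label{pointwise}
i^{p^2}\varphi\wedge\bar\varphi\wedge\frac{\omega^{N-p}}{(N-p)!}=|\varphi|_\omega^2\,dV .
\end{equation}
Holomorphic forms on a compact K\"ahler manifold are closed. Hence the number $\|\varphi\|^2$ in (\ref{norm}) is the mean value of $|\varphi|^2_\omega$ with respect to $dV$, for \emph{every} K\"ahler form $\omega\in\alpha$.

If $N=2n$ and $\sigma$ is a $(2,0)$-form, a unitary change of coordinates gives
\[
\sigma=\sum_{j=1}^n\sqrt{\lambda_j}\,dz_{2j-1}\wedge dz_{2j},\qquad\lambda_j\geq0 .
\]
We call $\lambda_1,\dots,\lambda_n$ the \emph{eigenvalues} of $\sigma$ with respect to $\omega$. Let $e_k$ denote the $k$-th elementary symmetric polynomial. Then $|\sigma^k|^2_\omega=k!^2e_k(\lambda)$, so (\ref{pointwise}) gives
\begin{equation}\label{expansion}
(\omega+s\sigma+\bar s\bs)^{2n}=\sum_{k=0}^n e_k(\lambda)\,|s|^{2k}\,\omega^{2n}.
\end{equation}

We need Yau's theorem in its usual form and in its degenerate form.

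\begin{thm}[{Yau \cite[Thms.~1 and 3]{Y}}]\label{yau}
Let $(Y,\omega_0)$ be a compact K\"ahler manifold of dimension $N$, and let $G$ be a function with $\int G\omega_0^N=\int\omega_0^N$.
\begin{enumerate}
\item If $G$ is smooth and positive, there is a K\"ahler form $\omega\in[\omega_0]$ with $\omega^N=G\omega_0^N$.
\item Suppose that $G=|\tau|^2$, where $\tau$ is a holomorphic section of a smooth Hermitian line bundle. Then there is a continuous function $u$ such that the current $\omega=\omega_0+i\partial\bar\partial u$ has bounded coefficients, and on $\{\tau\neq0\}$ is a smooth K\"ahler form with $\omega^N=G\omega_0^N$.
\end{enumerate}
\end{thm}

\begin{defi}\label{adapted}
In the setting of Theorem \ref{main}, let $\omega_0\in\alpha$ be a K\"ahler form. An \emph{admissible metric} in $\alpha$ is a current $\omega=\omega_0+i\partial\bar\partial u$ with bounded coefficients, $u$ being continuous, which is a smooth K\"ahler form on $Y\setminus K$. It is a \emph{hyperk\"ahler metric adapted to $\sigma$} if, on $Y\setminus K$, the form $\sigma$ is parallel and its eigenvalues are all equal.
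\end{defi}

In the last case the holonomy is contained in $Sp(n)$. After multiplying $\sigma$ by a constant, the three K\"ahler forms of the metric are $\omega$, $\operatorname{Re}\sigma$ and $\operatorname{Im}\sigma$.

\begin{lemm}\label{integrals}
For every admissible metric $\omega\in\alpha$ we have $\binom nk a_k=\int_{Y\setminus K}e_k(\lambda)\,\omega^{2n}$.
\end{lemm}

\begin{proof}
The Laplacian of $u$ is bounded, so $u\in W^{2,m}(Y)$ for every finite $m$. Choose smooth functions $u_\nu\to u$ in $W^{2,2n}$. By Stokes' theorem
\[
\int_Y(\omega_0+i\partial\bar\partial u_\nu+s\sigma+\bar s\bs)^{2n}
\]
equals the left side of (\ref{ak}). The integrand is a polynomial of degree $2n$ in the second derivatives of $u_\nu$, so it converges in $L^1$. Since $K$ has measure zero, the claim follows from (\ref{expansion}).
\end{proof}

Let now $A=\bigoplus_{k=0}^{2N}A^k$ be a Poincar\'e duality algebra over $\QQ$, with trace $\int\colon A^{2N}\to\QQ$. A \emph{Hodge structure} on $A$ consists of Hodge structures of weight $k$ on the spaces $A^k$, compatible with the product. It is \emph{polarized} by a real class $h\in A^{1,1}$ if hard Lefschetz and the Hodge--Riemann relations hold for $h$. Our algebras will vanish in odd degrees. The Hodge--Riemann relations then say that
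\begin{equation}\label{HR}
(-1)^p\int x\,\bar x\,h^{N-p-p'}>0\qquad\text{for every non-zero primitive }x\in A^{p,p'}.
\end{equation}
To pass from algebras to manifolds we use the following theorem, applied to the formal rational homotopy type with cohomology $A$.

\begin{thm}[{Sullivan \cite[Thm.~13.2]{Su}, Barge \cite{Ba}}]\label{sullivan}
Suppose that $N\geq3$, $A^0=\QQ$ and $A^1=0$. If $N$ is even, suppose moreover that:
\begin{enumerate}
\item the intersection form on $A^N$ is diagonalizable over $\QQ$ with entries $\pm1$;
\item there are classes $p_j\in A^{4j}$ whose characteristic numbers are the Pontryagin numbers of a closed oriented smooth manifold with the same signature as $A$.
\end{enumerate}
Then $A$ is the rational cohomology algebra of a closed, simply connected, formal smooth manifold. For even $N$ we can require that its fundamental class is $\int$ and its Pontryagin classes are the $p_j$.
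\end{thm}

\section{The proof of Theorem \ref{main}}\label{sec-main}

The numbers $a_k$ depend continuously on $\alpha$, so we may assume that $\alpha$ is a K\"ahler class. Choose a K\"ahler form $\omega_0\in\alpha$. The function $(\sigma\bs)^n/\omega_0^{2n}$ is the squared length of the section $\sigma^n$ of the canonical bundle, for a smooth Hermitian metric. By Theorem \ref{yau}(2) there is an admissible metric $\omega\in\alpha$ such that $\omega^{2n}$ is a constant multiple of $(\sigma\bs)^n$. In terms of the eigenvalues of $\sigma$, this says that
\[
\lambda_1\cdots\lambda_n=t^n\quad\text{on }Y\setminus K
\]
for a constant $t>0$. Lemma \ref{integrals} gives $a_n=t^na_0$.

The $\binom nk$ monomials of $e_k(\lambda)$ have geometric mean $t^k$. Therefore
\begin{equation}\label{amgm}
e_k(\lambda)\geq\binom nk t^k .
\end{equation}
For $0<k<n$, equality holds at a point exactly when $\lambda_1=\dots=\lambda_n=t$ there. Integrating (\ref{amgm}) and using Lemma \ref{integrals}, we obtain $a_k\geq t^ka_0$. Hence
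\[
a_k^{\,n}\geq t^{kn}a_0^{\,n}=a_0^{\,n-k}a_n^{\,k},
\]
which is (\ref{ineq}).

Suppose that (1) holds. The two sides of (\ref{amgm}) are continuous on $Y\setminus K$ and have the same integral, so they are equal. Thus all the $\lambda_j$ equal $t$, and $|\sigma|^2_\omega=nt$ is constant. The metric $\omega$ is Ricci-flat on $Y\setminus K$, because the holomorphic volume form $\sigma^n$ has constant length. The pointwise Bochner formula for a holomorphic form on a Ricci-flat K\"ahler manifold now gives
\[
|\nabla\sigma|^2=\Delta_\omega|\sigma|^2_\omega=0 .
\]
So $\sigma$ is parallel, and (3) holds.

Suppose that (3) holds. The eigenvalues of a parallel form are constant on the connected manifold $Y\setminus K$, so they all equal one number $t$. By Lemma \ref{integrals} we have $a_k=t^ka_0$ for all $k$, which gives (2). Finally (2) implies (1), since $n\geq2$. \qed

\begin{rem}
Let $S$ be a projective surface with $p_g>0$ and let $Y=S^{[2]}$, with the induced $2$-form. Let $2\delta$ be the class of the exceptional divisor. Let $H$ be an ample class on $S$, and use the same letter for the induced class on $Y$. Computing on the blow-up of the diagonal in $S\times S$ gives
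\[
\int_Y(H-t\delta)^4=3(H^2-2t^2)^2-4t^3K_S\cdot H+\tfrac12t^4\big(c_2(S)-K_S^2-24\big).
\]
The class $H-t\delta$ is ample for small $t>0$, and (\ref{six}) says that the sum of the last two terms is $\leq0$. We recover the facts that $K_S\cdot H\geq0$, and that $c_2(S)\leq24$ when $K_S=0$. Equality for all small $t$ holds exactly for $K3$ surfaces.
\end{rem}

\section{The proof of Theorem \ref{forms}}\label{sec-forms}

Put $\chi=\varphi_1\wedge\dots\wedge\varphi_r$. We may assume that $\chi\neq0$. Fix a K\"ahler form $\omega_0\in\alpha$ with volume form $dV_0$, and let $F=|\chi|^2_{\omega_0}$. The mean value of $F$ with respect to $dV_0$ is $\|\chi\|^2$. For $\varepsilon>0$, Theorem \ref{yau}(1) therefore gives a K\"ahler form $\omega\in\alpha$ with volume form
\begin{equation}\label{volume}
dV=\frac{F+\varepsilon}{\|\chi\|^2+\varepsilon}\,dV_0 .
\end{equation}
Write $\langle\,\cdot\,\rangle$ for mean values with respect to $dV$.

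At a given point choose coordinates with $\omega=i\sum dz_j\wedge d\bar z_j$ and $\omega_0=i\sum\mu_j\,dz_j\wedge d\bar z_j$. Put $E=e_{N-p}(\mu)$. Then
\[
E\,dV=\frac{\omega_0^{N-p}\wedge\omega^p}{(N-p)!\,p!},\qquad\text{so}\qquad\langle E\rangle=\binom Np .
\]
Write $\chi=\sum\chi_I\,dz_I$. Applying (\ref{pointwise}) to $\omega_0$ we find
\[
F\,dV_0=\Big(\sum_I|\chi_I|^2\prod_{j\notin I}\mu_j\Big)dV\leq E\,|\chi|^2_\omega\,dV .
\]
Let $\rho=F/(F+\varepsilon)$. By (\ref{volume}) and the definition of $C$, the last inequality gives
\begin{equation}\label{product}
(\|\chi\|^2+\varepsilon)\,\rho\leq C^2E\,|\varphi_1|^2_\omega\cdots|\varphi_r|^2_\omega .
\end{equation}
Since $0\leq\rho\leq1$, we have
\[
\langle\rho^{1/(r+1)}\rangle\geq\langle\rho\rangle=\frac{\|\chi\|^2}{\|\chi\|^2+\varepsilon}.
\]
Take the $(r+1)$-th root of (\ref{product}), take mean values, and apply H\"older's inequality to the $r+1$ functions on the right. As $\langle|\varphi_j|^2_\omega\rangle=\|\varphi_j\|^2$, we obtain
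\[
(\|\chi\|^2+\varepsilon)\Big(\frac{\|\chi\|^2}{\|\chi\|^2+\varepsilon}\Big)^{r+1}\leq\binom NpC^2\,\|\varphi_1\|^2\cdots\|\varphi_r\|^2 .
\]
It remains to let $\varepsilon\to0$. \qed

\begin{cor}\label{moments}
Let $N\geq4$, let $\sigma$ be a holomorphic $2$-form, and put $m_k=\int_Y\alpha^{N-2k}(\sigma\bs)^k$. Then
\[
m_0m_2\leq\binom N2^2m_1^2 .
\]
\end{cor}

\begin{proof}
Each coefficient of a product of two $2$-forms is a sum of six terms. So $C^2\leq6$ by the Cauchy--Schwarz inequality. Now substitute $\|\sigma\|^2=2\binom N2m_1/m_0$ and $\|\sigma^2\|^2=24\binom N4m_2/m_0$ in Theorem \ref{forms}.
\end{proof}

\section{The proof of Theorem \ref{topology}}\label{sec-top}

We first treat dimension four, where the sharp constant in (\ref{six}) is needed. In higher dimensions Corollary \ref{moments} will be enough.

\subsection{Deforming the cohomology ring of $K3^{[2]}$}

Let $X$ be the Hilbert square of a projective elliptic $K3$ surface, and put $V=H^2(X,\QQ)$. The form $q$ has signature $(3,20)$, the Fujiki constant is $3$, and $H^4(X,\QQ)=\Sym^2V$. The elliptic fibration gives a non-zero class $l\in V$ of type $(1,1)$ with $q(l)=0$. Write $\ell(x)=q(l,x)$. For $t\in\QQ$ consider the quartic form
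\[
\Phi_t(x)=3q(x)^2+t\,\ell(x)^4 .
\]
The associated symmetric multilinear form is
\begin{equation}\label{polar}
\int xyzw=q(x,y)q(z,w)+q(x,z)q(y,w)+q(x,w)q(y,z)+t\,\ell(x)\ell(y)\ell(z)\ell(w).
\end{equation}
Let $A_t$ be the quotient of $\Sym V$ by the kernel of the pairing defined by (\ref{polar}), with $V$ in degree $2$. It is a Poincar\'e duality algebra, and $A_0=H^*(X,\QQ)$.

\begin{lemm}\label{At}
For small $t$, the algebra $A_t$ has a Hodge structure with the Hodge diamond of $X$, polarized by a rational class. It is the cohomology algebra of a closed, simply connected, formal $8$-manifold with the rational intersection form and the Pontryagin numbers of $X$.
\end{lemm}

\begin{proof}
Let $B_t$ be the bilinear form on $\Sym^2V$ given by (\ref{polar}). We have $B_0(xy,l^2)=2\ell(x)\ell(y)$ and $B_0(l^2,l^2)=0$. Hence
\[
B_t(a,b)=B_0(a,b)+\tfrac t4B_0(a,l^2)B_0(b,l^2),
\]
and the invertible map $a\mapsto a+\frac t8B_0(a,l^2)\,l^2$ is an isometry from $B_t$ to $B_0$. So $B_t$ is non-degenerate. It follows that $A_t^2=V$, $A_t^4=\Sym^2V$ and $A_t^6=V^\vee$.

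Since $l$ has type $(1,1)$, the form (\ref{polar}) is compatible with the Hodge structure of $V$. Thus $A_t$ inherits a Hodge structure with the diamond of $X$. Fix an ample class $h$ on $X$. Hard Lefschetz and the inequalities (\ref{HR}) hold for $h$ when $t=0$, and they are open conditions on $t$.

The form $B_0$ comes from an indefinite unimodular lattice, so it is diagonalizable over $\QQ$ with entries $\pm1$. Let $p_1\in A_t^4$ correspond to $p_1(X)$ under the isometry above. Choose $p_2\in A_t^8$ with $\int p_2=\int_Xp_2(X)$. Theorem \ref{sullivan} now gives the manifold.
\end{proof}

\begin{prop}\label{notkahler}
If $t>0$, no compact K\"ahler fourfold has cup form equivalent over $\RR$ to a multiple of $\Phi_t$.
\end{prop}

\begin{proof}
Suppose that $Y$ is such a fourfold. Since $\Phi_t\geq0$, the multiple is positive. After rescaling we may identify $H^2(Y,\RR)$ with $V_\RR$ so that (\ref{polar}) holds on $Y$.

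We claim that $h^{2,0}(Y)\neq0$. Otherwise the K\"ahler cone is open in $V_\RR$, and there is a K\"ahler class $\alpha$ with $q(\alpha)\neq0$. By (\ref{polar}) we have $\int\alpha^2x^2\geq q(\alpha)q(x)$ for real $x$. Whatever the sign of $q(\alpha)$, the right side is positive definite on a subspace of dimension $3$. This contradicts the Hodge index theorem.

Let $\sigma\in H^{2,0}(Y)$ be any non-zero class. We have $\sigma^3=0$, so (\ref{polar}) gives
\[
3q(\sigma)\,\sigma+t\,\ell(\sigma)^3\,l=0 .
\]
If $q(\sigma)\neq0$, then $\sigma$ is a multiple of the isotropic vector $l$, which is absurd. So $q(\sigma)=0$ and $\ell(\sigma)=0$.

Let $\alpha$ be any K\"ahler class. By type, $0=\int\sigma^2\alpha^2=2q(\sigma,\alpha)^2$. Putting $v=q(\sigma,\bs)$, we obtain
\[
\int\alpha^2\sigma\bs=q(\alpha)v,\qquad\int\sigma^2\bs^2=2v^2 .
\]
The first number is positive, so $v\neq0$ and $\sigma^2\neq0$. The inequality (\ref{six}) now reads $\Phi_t(\alpha)\leq3q(\alpha)^2$. Since $t>0$, this forces $\ell(\alpha)=0$.

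The K\"ahler classes span $H^{1,1}(Y)$, and $\ell$ also vanishes on $H^{2,0}(Y)$ and on its conjugate. Hence $\ell=0$, a contradiction.
\end{proof}

Lemma \ref{At} and Proposition \ref{notkahler} prove Theorem \ref{topology} for $N=4$, including its last assertion.

\subsection{Arbitrary dimension}\label{anyN}

Let $N\geq4$. Fix a rational number $a$ with $0<a<\binom N2^{-2}$, and put
\[
m_0=1,\qquad m_k=a(a+1)\cdots(a+k-1).
\]
Then
\begin{equation}\label{ratio}
\frac{m_0m_2}{m_1^2}=1+\frac1a>\binom N2^2 .
\end{equation}
In the Appendix we construct a manifold $M$ which has all the required properties except possibly (2). The space $H^2(M,\CC)$ has a basis $h,\sigma,\bs$ with $h$ real, and the cup form is
\begin{equation}\label{Psi}
\Psi=\int(xh+s\sigma+\bar s\bs)^N=\sum_{2k\leq N}c_k\,x^{N-2k}(s\bar s)^k,\qquad c_k=\frac{N!\,m_k}{(N-2k)!\,k!^2}.
\end{equation}

\begin{lemm}\label{lie}
The linear vector fields which annihilate $\Psi$ are the multiples of $R=s\partial_s-\bar s\partial_{\bar s}$.
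\end{lemm}

\begin{proof}
These vector fields form a Lie algebra containing $R$, so it is spanned by eigenvectors of $\operatorname{ad}R$. By the symmetry between $s$ and $\bar s$, it is enough to consider the eigenvalues $0$, $1$ and $2$.

For the eigenvalue $0$, apply $\xi x\partial_x+\eta s\partial_s+\eta'\bar s\partial_{\bar s}$ to the first two terms of $\Psi$. We get $\xi=0$ and $\eta+\eta'=0$. For the eigenvalue $2$ the only candidate is $s\partial_{\bar s}$, which does not annihilate $\Psi$.

For the eigenvalue $1$, suppose that $\xi s\partial_x+\eta x\partial_{\bar s}$ annihilates $\Psi$. Then
\[
Nc_0\xi+c_1\eta=0,\qquad (N-2)c_1\xi+2c_2\eta=0 .
\]
This system has a non-zero solution only if $m_0m_2/m_1^2=2(N-1)/(N-3)$. That number is at most $6$, so this case is excluded by (\ref{ratio}).
\end{proof}

Suppose that a compact K\"ahler manifold $Y$ has cup form equivalent to a multiple of $\Psi$. We may assume that the multiple is positive. Indeed $\Psi\geq0$ if $N$ is even, and we can change the sign of the equivalence if $N$ is odd.

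If $h^{2,0}(Y)=0$, there is a K\"ahler class with $x\neq0$. Since $\Psi>0$ there, all the numbers $c_kx^{N-2k}$ are positive. So the Hessian of $\Psi$ at this class is positive definite on the $s$-plane, contrary to the Hodge index theorem.

Hence $h^{2,0}(Y)=h^{1,1}(Y)=1$. The circle action defining the Hodge structure of $Y$ preserves $\Psi$. By Lemma \ref{lie} it has the same eigenlines as $R$. Thus $H^{1,1}(Y)$ is spanned by $h$, and $H^{2,0}(Y)$ by $\sigma$ or $\bs$. The ratio in (\ref{ratio}) does not change when $h$, $\sigma$ or the trace is rescaled, so it violates Corollary \ref{moments}. This proves Theorem \ref{topology}. \qed

\section{On the O'Grady conjecture for K\"ahler manifolds}\label{sec-OG}

We return to manifolds which satisfy the Fujiki relation but are not assumed to be symplectic.

\subsection{The proof of Corollary \ref{converse}}

Let $\alpha$ be a K\"ahler class, so that $c\,q(\alpha)^n>0$. The real polynomial $g(s)=q(\alpha+s\sigma+\bar s\bs)$ does not vanish near $s=0$. By (\ref{fujiki}) and (\ref{ak}) its $n$-th power depends only on $|s|$. Hence so does $g$, and
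\[
g(s)=q(\alpha)+2q(\sigma,\bs)|s|^2 .
\]
Comparing coefficients in (\ref{ak}) we find
\[
a_k=c\,q(\alpha)^{n-k}\big(2q(\sigma,\bs)\big)^k .
\]
So $a_0,\dots,a_n$ is a geometric progression. Its first two terms are positive by (\ref{pointwise}), hence $a_n>0$ and $\sigma^n\neq0$. Equality holds in (\ref{ineq}), and Theorem \ref{main} gives the metric.

For the last assertion, $q$ has signature $(3,b_2-3)$. By (\ref{fujiki}), the form $x\mapsto\int x^2\alpha^{2n-2}$ is a positive multiple of
\[
q(\alpha)q(x)+(2n-2)q(\alpha,x)^2 .
\]
So its signature is $(3,b_2-3)$ or $(b_2-3,3)$. By the Hodge index theorem it has $2h^{2,0}+1$ positive squares. Hence $h^{2,0}=0$ is possible only if $b_2=4$. \qed

\subsection{Flops}

Theorem \ref{main} applies to every K\"ahler birational model of $Y$. In this way the Fujiki relation restricts the birational geometry of $Y$.

By a \emph{standard flop} of smooth projective fourfolds we mean a diagram $Y\to Z\leftarrow Y^+$ of birational morphisms of projective varieties of the following kind. Each exceptional locus is a $\PP^1$-bundle over a smooth curve $\Gamma\subset Z$, with normal bundle $\mathcal O(-1)^{\oplus2}$ on the fibres. The two loci have a common blow-up $W$, whose exceptional divisor $D$ is their fibre product over $\Gamma$.

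\begin{prop}
A smooth projective fourfold with $h^{2,0}\neq0$ which satisfies the Fujiki relation has no standard flop. In particular this holds for every projective fourfold with the real cohomology ring of $K3^{[2]}$.
\end{prop}

\begin{proof}
Suppose that a standard flop exists. We pull all classes back to $W$. Let $H$ be ample on $Z$, of degree $d>0$ on $\Gamma$. Let $\beta^+$ be ample on $Y^+$, of degree $b>0$ on the contracted lines, and let $\beta$ be its strict transform on $Y$. Then $\beta=\beta^++bD$. Put $\alpha=H+t\beta$ and $\alpha^+=H+t\beta^+$. For $t>0$ the class $\alpha^+$ is ample on $Y^+$.

On $D$ we have $H^2=0$. On a fibre of $D\to\Gamma$ we have $\beta^2=(\beta^+)^2=0$ and $\beta\beta^+=-b^2$. Therefore
\[
\int_Y\alpha^4-\int_{Y^+}(\alpha^+)^4=tb\sum_{j=0}^3\int_D\alpha^j(\alpha^+)^{3-j}=-4b^3d\,t^3+O(t^4).
\]
Let $\sigma\neq0$ be a holomorphic $2$-form on $Y$. It extends to $Y^+$. It restricts to zero on $D$, because $h^{2,0}(D)=0$. So $\int_Y\alpha^2\sigma\bs=\int_{Y^+}(\alpha^+)^2\sigma\bs$, and the positive number $\int\sigma^2\bs^2$ is the same on both models.

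By Corollary \ref{converse} and Theorem \ref{main}, equality holds in (\ref{six}) on the K\"ahler cone of $Y$. Being a polynomial identity, it holds for $\alpha$. For small $t>0$, the ample class $\alpha^+$ then violates (\ref{six}) on $Y^+$.
\end{proof}

\begin{rem}
The divisor $K$ cannot be omitted from the first part of Corollary \ref{converse}. Let $Y$ be a double cover of an IHS manifold $X$ of dimension at least $4$, branched along a smooth ample divisor. The Lefschetz theorem, applied to this divisor in $X$ and in $Y$, gives $H^2(Y,\RR)=H^2(X,\RR)$. So $Y$ satisfies the Fujiki relation, although it is of general type. A solution of Problem \ref{problem} must therefore use more than the real cup form on $H^2$.
\end{rem}

\section{Appendix}

We construct the manifold $M$ used in Section \ref{anyN}, keeping the numbers $a$ and $m_k$ defined there.

Let $\nu$ be the rotation-invariant probability measure on $\CC$ for which $y=|z|^2$ has density proportional to $y^{a-1}e^{-y}$. Then $\int|z|^{2k}d\nu=m_k$, and $\int z^j\bar z^k\,d\nu=0$ for $j\neq k$. Let $S=\QQ[h,u,v]$, with generators in degree $2$, and put $\sigma=u+iv$. For a homogeneous polynomial $P$ of degree $N$ in $h,u,v$ define
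\[
\int P=\int_\CC P(1,\operatorname{Re}z,\operatorname{Im}z)\,d\nu\in\QQ .
\]
Let $A$ be the quotient of $S$ by the kernel of the associated pairing. It is a Poincar\'e duality algebra, and its cup form is (\ref{Psi}).

\begin{lemm}
Give $h$, $\sigma$ and $\bs$ the types $(1,1)$, $(2,0)$ and $(0,2)$. This defines a Hodge structure on $A$ which is polarized by $h$.
\end{lemm}

\begin{proof}
The trace vanishes on monomials which are not of type $(N,N)$, so the bigrading descends to $A$. For $2j\leq N$ the Hermitian form $\int P\bar Q\,h^{N-2j}$ on $S^{2j}\otimes\CC$ is positive definite, because $\nu$ has full support. Hence $A^{2j}=S^{2j}$, and hard Lefschetz holds.

If $p$ is even, the same positivity gives (\ref{HR}). If $p$ is odd, every monomial of type $(p,p')$ is divisible by $h$. In that case there are no non-zero primitive classes of this type.
\end{proof}

If $N$ is odd, Theorem \ref{sullivan} applied to $A$ gives $M$.

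If $N$ is even, the intersection form on $A^N$ is positive definite. Let $T$ be a copy of $A^N$ with the opposite form, and add a hyperbolic plane to $T$ if $\dim A^N$ is odd. Then $T$ has an even number of negative squares. If $N/2$ is odd we do not add the hyperbolic plane, and we give $T$ the type $(N/2,N/2)$. If $N/2$ is even we split $T_\RR$ orthogonally into a positive and a negative part. We give the positive part the type $(N/2,N/2)$. Using an orthogonal complex structure, we give the negative part the types $(N/2\pm1,N/2\mp1)$.

Put $A'=A\oplus T$, with $T$ in degree $N$ and $A^{>0}\cdot T=0$. The product $T\times T\to A^{2N}$ is given by the quadratic form of $T$. All classes in $T$ are primitive and satisfy (\ref{HR}), so $h$ polarizes $A'$. Since $N\geq4$, the algebras $A$ and $A'$ agree in degree $2$ and have the same cup form. The intersection form of $A'$ is a sum of hyperbolic planes. Theorem \ref{sullivan}, with all $p_j=0$, now gives $M$.

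\end{document}
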